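\documentclass[reqno,twoside,12pt]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[a4paper,textwidth=425pt,textheight=650pt,tmargin=3cm,marginratio=1:1]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
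\def\cW{{\mathcal W}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\nc{\mathrm{nc}}
\def\reg{\mathrm{reg}}
\def\ol{\overline}

\title{A short construction of the little Weyl group\\ of a real spherical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuit and Sayag obtained the little Weyl group of a real spherical space $Z=G/H$ from
limits of stabilizer subalgebras in the Grassmannian, and showed that it is a finite
crystallographic reflection group with the compression cone as a fundamental domain.
We give a short proof of their theorem. The main point is that the generic limits are
horospherical as soon as the stabilizer subalgebra is orthogonal to a sufficiently
irrational element of the split Cartan subspace. The proof needs no compactification,
no polar decomposition of $Z$ and no classification of the walls of the cone.
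\end{abstract}
{\small\tableofcontents}

\section{Introduction}

This article contains a short proof of the main theorem of Kuit and Sayag in \cite{KS},
which recovers the little Weyl group of a real spherical space $Z=G/H$ from limits of
stabilizer subalgebras. Thus $G$ is a real reductive algebraic group, $H$ is an algebraic
subgroup, and a minimal parabolic subgroup $P=MAN_P$ has an open orbit in $Z$. In this
generality the little Weyl group is due to Knop and Kr\"otz \cite{KK}. It controls the
geometry of $Z$ at infinity and plays a role in the Plancherel decomposition \cite{KS2}.

\medbreak

We recall the construction of \cite{KS}. As in that article, we first take $Z$ to be
quasi-affine and remove this restriction at the end. For $z\in Z$ and $Y\in\fa$ put
$$
\fh_{z,Y}:=\lim_{t\to\infty}\Ad\big(\exp(tY)\big)\fh_z,
$$
where $\fh_z$ is the stabilizer subalgebra of $z$. Write $[\fs]$ for the $M$-conjugacy
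class of a subalgebra $\fs$. The local structure theorem attaches to $Z$ a parabolic
subgroup $Q=LN_Q$ with $P\subseteq Q$ and $A\subseteq L$. A point $z$ is \emph{adapted}
if $P\cdot z$ is open and $\fa\cap\fh_z^\perp$ contains an element with centralizer $\fl$.
For adapted $z$ we set
$$
\fh_\emptyset:=(\fl\cap\fh_z)+\ol\fn_Q,\qquad
\fa_\fh:=\fa\cap\fh_z,\qquad
\cC:=\{Y\in\fa:[\fh_{z,Y}]=[\fh_\emptyset]\}.
$$
We will see that $[\fh_\emptyset]$, $\fa_\fh$ and the \emph{compression cone} $\cC$ do not
depend on $z$. Let $p_\fh:\fa\to\fa/\fa_\fh$ be the projection, let $\fl_\nc$ be the sum
of the non-compact simple ideals of $\fl$, and define
\begin{equation}\label{eq defs}
\begin{aligned}
\cN&:=N_G(\fa)\cap N_G(\fl_\nc+\fa_\fh),\\
\cN_\emptyset&:=\{v\in N_G(\fa):\Ad(v)[\fh_\emptyset]=[\fh_\emptyset]\},\\
\cV_z&:=\{v\in N_G(\fa):[\fh_{z,Y}]=\Ad(v)[\fh_\emptyset]\text{ for some }Y\in\fa\},\\
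\cW_z&:=\cV_z/\cN_\emptyset.
\end{aligned}
\end{equation}
An element $Y\in\fa$ is \emph{order-regular} if distinct roots take distinct values on it.
An adapted point $z$ is \emph{admissible} if $\fh_{z,Y}$ is $\cN$-conjugate to
$\fh_\emptyset$ for every order-regular $Y$. The following is \cite[Theorem 1.1]{KS},
together with the statements needed to formulate it.

\begin{Thm}\label{Thm main}
Every open $P$-orbit in $Z$ contains an admissible point, and the set $\cW:=\cW_z$ is the
same for all admissible points $z$. It has the following properties.
\begin{enumerate}[(i)]
\item $\cW$ is a subgroup of $\cN/\cN_\emptyset$, and hence a subquotient of the Weyl
group $W(\fg,\fa)$.
\item $\cW$ acts faithfully on $\fa/\fa_\fh$ as a finite reflection group, and the product
of any two of its reflections has order $1$, $2$, $3$, $4$ or $6$.
\item $p_\fh(\ol\cC)$ is a fundamental domain for this action, and the reflections in its
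walls generate $\cW$.
\end{enumerate}
Finally, $\cW$ coincides with the little Weyl group of \cite[Section 9]{KK}.
\end{Thm}

The theorem presents two difficulties. The first is the existence of admissible points.
In \cite{KS} it is obtained from the polar decomposition of $Z$, a description of the
closure of $\Ad(G)\fh_z$, a reduction to boundary degenerations, and a computation for
those. We replace all of this by the following observation. An element
$X\in\fa\cap\fh_z^\perp$ is orthogonal to every limit $\fh_{z,Y}$. On the other hand, the
part of such a limit in $\fl$ comes from an algebraic group, so it meets $\fa$ in a
\emph{rational} subspace. If $X$ is as irrational as possible, then no new element of
$\fa$ can appear in the limit. A short topological argument shows that nothing new appears
in $\fm$ either, and a dimension count then identifies the limit.

The second difficulty is to show that crossing a wall of $\cC$ is effected by a reflection.
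In \cite{KS} this rests on a determination of the possible walls. We show directly that
$w\in\cW$ fixes $\ol\cC\cap w\ol\cC$ pointwise modulo $\fa_\fh$. The reason is that two
open double cosets in a connected complex algebraic group must coincide.

Only standard structure theory of algebraic groups is assumed. The last sentence of the
theorem refers to a group defined in \cite{KK}. For that sentence, and nowhere else, we
quote from that article, just as is done in \cite{KS}.

\medbreak

The article is arranged as follows. After fixing notation in \S\ref{S notation}, we prove
in \S\ref{S adapted} the part of the local structure theorem that we need.
In \S\S\ref{S limits}--\ref{S open} we discuss limits, the compression cone and the sets
$\cW_z$. The two main arguments are in \S\ref{S admissible} and \S\ref{S Weyl}.
Spaces that are not quasi-affine are treated in \S\ref{S reduction}.

\medbreak

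We close with a discussion of earlier work. For complex spherical spaces the reflection
group was found by Brion \cite{Brion}, through computations with a description of $\fh_z$
as a graph. That description is our Lemma \ref{Lemma graph}. Knop \cite{Knop94} treated
arbitrary complex $G$-varieties by studying the moment map of the cotangent bundle and the
closures of generic flats in equivariant embeddings. Knop and Kr\"otz \cite{KK} pass from
there to other fields of characteristic $0$ by comparing valuation cones. The orbit
$A\cdot z$ of an adapted point is an analogue of a flat, and the idea of using a generic
one is Knop's. Our Lemma \ref{Lemma zero weight} says in effect that the orbits of $z$ under
the minimal parabolic subgroups containing $A$ have maximal rank. Such orbits are studied
in \cite{Knop95}, \cite{KZ} and \cite{KS2}.

The arguments in \S\ref{S adapted} are a rearrangement of those in \cite{Knop94},
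\cite{KKS} and \cite[Section 3]{KKSS}. The compression cone of a real spherical space was
introduced in \cite{KKSS}. Adapted and admissible points, the results of
\S\ref{S cone} and \S\ref{S open}, and the idea of deriving the group law by passing from
$z$ to $v^{-1}\cdot z$ are due to \cite{KS}. We include proofs of all that we use.
To our knowledge, Theorem \ref{Thm generic} and the proof of Lemma \ref{Lemma fixed}
are new.

\section{Notation and assumptions}\label{S notation}

Let $G$ be an open subgroup of the real points of a connected reductive group $G_\C$
defined over $\R$, and let $H$ be the intersection of $G$ with an algebraic subgroup defined
over $\R$. We write $H_z$ for the stabilizer of $z\in Z$. If $K$ is one of the groups $M$,
$A$, a parabolic subgroup, or its Levi factor or unipotent radical, then $K_\C$ is the
connected subgroup of $G_\C$ with Lie algebra $\fk_\C$.

Before \S\ref{S reduction} the space $Z$ is quasi-affine, so we may realize it as the orbit
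of a vector in a real algebraic representation $V$ of $G$. The variety
$Z_\C:=G_\C\cdot Z\subseteq V_\C$ is irreducible and therefore has a single open
$P_\C$-orbit $\Omega$. For $z\in Z$, the orbit $P\cdot z$ is open if and only if
$\fp+\fh_z=\fg$, that is, if and only if $z\in\Omega$.

Let $\theta$ be a Cartan involution that fixes the compact group $M$ and inverts $A$.
Orthocomplements refer to an invariant symmetric bilinear form $B$ on $\fg$ for which
$-B(\cdot,\theta\,\cdot)$ is an inner product. We write $\Sigma$ for the set of roots of
$\fa$ in $\fg$, $\Sigma(Q)$ for the set of roots in $\fn_Q$, and $\fa^-$ for the open
negative chamber. A bar on a parabolic subalgebra or its nilradical denotes the image under
$\theta$. Let $\Lambda\subseteq\fa$ be the lattice of cocharacters of the split torus with
Lie algebra $\fa$. A subspace of $\fa$ is \emph{rational} if it is spanned by elements of
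$\Lambda$.

We use three standard facts. In the last two, $L$ is the centralizer in $G$ of an element
of $\fa$. Recall that $L=MAL_\nc$ and that $\fl_\nc$ is generated by the root spaces
in $\fl$.
\begin{itemize}
\item[(F1)] Let $0\neq U\in\fg_\alpha$. Suppose that a non-zero vector $u$ in a finite
dimensional representation satisfies $Uu=0$ and $\alpha^\vee u=ku$. Then $k\geq0$, and
$\theta(U)u=0$ if $k=0$. This is $\mathfrak{sl}_2$-theory.
\item[(F2)] Let $LN'$ be a parabolic subgroup with Levi factor $L$, and let $X\in\fa$ have
centralizer $\fl$. Then $L$ fixes $X$, and $n\mapsto\Ad(n)X$ is a diffeomorphism from $N'$
onto $X+\fn'$. The same holds over $\C$.
\item[(F3)] Let $\fk\supseteq\fl_\nc$ be the Lie algebra of an algebraic subgroup of $L$.
Then
$$
\fk=(\fk\cap\fm)\oplus(\fk\cap\fa)\oplus\bigoplus_{\fg_\alpha\subseteq\fl}\fg_\alpha,
$$
and $\fk\cap\fa$ is rational. Indeed, $\fk$ contains the elliptic and hyperbolic parts of
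its elements, and $\fk\cap\fa$ is the Lie algebra of a subtorus of a split torus.
\end{itemize}

\section{Adapted points}\label{S adapted}

In this section we construct $Q$ and show that there are enough adapted points.

\medbreak

The real polynomial functions on $Z$ form a locally finite $G$-module, and they extend
uniquely to the Zariski closure $\ol{Z_\C}$. Every non-zero $P$-submodule contains a finite
dimensional $P$-submodule $F\neq\{0\}$ on which $N_P$ acts trivially and $\fa$ acts by a
single weight $\nu$. If $f_1,\dots,f_k$ is an orthonormal basis of $F$ for an $M$-invariant
inner product, then
\begin{equation}\label{eq squares}
f:=f_1^2+\dots+f_k^2
\end{equation}
is a non-zero $P$-eigenfunction of weight $2\nu$.

We apply this to the ideal of functions that vanish on $\ol{Z_\C}\setminus\Omega$. This
ideal is non-zero, as that set is closed, proper and stable under complex conjugation.
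The resulting eigenfunction $f$ vanishes outside $\Omega$ and has no zero in the orbit
$\Omega$. Define $X_0\in\fa$ by $B(X_0,\cdot)|_\fa=2\nu$. By (F1) it is dominant. We put
$$
L:=Z_G(X_0),\qquad Q:=LP=LN_Q.
$$
Again by (F1),
\begin{equation}\label{eq eigen}
Uf=B(X_0,U)f\qquad(U\in\fq).
\end{equation}
Hence $Q_\C$ preserves $\Omega$. We call $X\in\fa$ \emph{$L$-regular} if $Z_\fg(X)=\fl$.

\begin{Defi}
A point $z\in Z$ is \emph{adapted} if $P\cdot z$ is open and $\fh_z^\perp$ contains an
$L$-regular element. We then write $\fl_z:=\fl\cap\fh_z$.
\end{Defi}

\begin{Prop}\label{Prop LST}\
\begin{enumerate}[(i)]
\item Every open $P$-orbit contains an adapted point $z$ with $X_0\in\fh_z^\perp$.
\item If $z$ is adapted, then $\fl_\nc\subseteq\fq\cap\fh_z=\fl_z$.
\item Let $z$ be adapted. For every $L$-regular $X$ orthogonal to $\fa\cap\fh_z$ there is
an $n_X\in N_Q$ with $X\in\fh_{n_X\cdot z}^\perp$. In particular $n_X\cdot z$ is adapted.
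The element $n_X$ depends continuously on $X$, and $n_X=e$ if $X\in\fh_z^\perp$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $P\cdot y$ be open. The functional $U\mapsto(Uf)(y)/f(y)$ on $\fg$ vanishes on
$\fh_y$. By (\ref{eq eigen}) it is represented by an element of
$X_0+\fq^\perp=X_0+\fn_Q$. By (F2) this element is $\Ad(n^{-1})X_0$ for some $n\in N_Q$,
and we take $z=n\cdot y$.

(ii) Let $X\in\fh_z^\perp$ be $L$-regular. From $\fq+\fh_z=\fg$ we get
$\fn_Q\cap\fh_z^\perp=\{0\}$. If $q\in Q_\C$ fixes $z$, then
$\Ad(q)X-X\in(\fn_Q\cap\fh_z^\perp)_\C=\{0\}$, and so $q\in L_\C$ by (F2). This proves
$\fq\cap\fh_z=\fl_z$. Since $L_\C\cdot z\subseteq\Omega=P_\C\cdot z$, it also shows that
$P_\C\cap L_\C$ is transitive on $L_\C\cdot z$.

Let $I$ be an irreducible $L$-module of real polynomial functions on $L\cdot z$. The
construction (\ref{eq squares}), with $P\cap L$ in place of $P$, yields a subspace
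$F'\subseteq I$ of some weight $\nu'$ and an eigenfunction $f'$ of weight $2\nu'$.
By transitivity $f'$ has no zero in $L_\C\cdot z$. For a root vector $U\in\fl$ and
$y\in L\cdot z$, the polynomial $t\mapsto f'(\exp(tU)\cdot y)$ therefore has no complex zero
and is constant. Thus $\fl_\nc$ annihilates $f'$, and $\nu'$ vanishes on the coroots of
$\fl$. By (F1) the ideal $\fl_\nc$ annihilates $F'$, and hence all of $I$. By complete
reducibility it annihilates every polynomial function on $L\cdot z$. Therefore
$\fl_\nc\subseteq\fh_z$.

(iii) By (ii) and (F3) we have $X\in(\fq\cap\fh_z)^\perp=\fn_Q\oplus\fh_z^\perp$. So there
is a unique $\eta\in\fn_Q$ with $X+\eta\in\fh_z^\perp$, and it depends linearly on $X$.
Using (F2), define $n_X$ by $\Ad(n_X^{-1})X=X+\eta$.
\end{proof}

For adapted $z$ it follows that $\fl_z$ is $A$-stable, that $\fa\cap\fh_z$ is rational,
and that
\begin{equation}\label{eq dim}
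\dim\fh_z=\dim\fl_z+\dim\fn_Q,\qquad \Omega=N_{Q,\C}M_\C A_\C\cdot z.
\end{equation}

\begin{Rem}
Assertion (ii) characterizes $Q$ among the parabolic subgroups containing $P$; see
\cite[Section 2]{KKS}. So our $Q$ and our adapted points are those of \cite{KS}.
\end{Rem}

\section{Limits of subspaces}\label{S limits}

We collect here some elementary properties of limits in the Grassmannian; compare
\cite[Lemma 4.1]{KKOS}. Let $Y\in\fa$, and let $p_c$ be the projection onto the eigenspace
$\fg^c$ of $\ad(Y)$ with eigenvalue $c$. The \emph{leading term} of $U\neq0$ is its non-zero
component $p_c(U)$ with the largest $c$. Every subspace $E\subseteq\fg$ has a basis whose
leading terms are linearly independent. Hence
\begin{equation}\label{eq limit}
E_Y:=\lim_{t\to\infty}\Ad\big(\exp(tY)\big)E
=\bigoplus_c p_c\Big(E\cap\bigoplus_{c'\leq c}\fg^{c'}\Big)
\end{equation}
is the span of the leading terms of elements of $E$. The same holds in $\fg_\C$.
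The following properties are immediate.
\begin{itemize}
\item[(L1)] $E_Y$ is $\ad(Y)$-stable, contains every $A$-stable subspace of $E$, and is a
subalgebra if $E$ is one. Taking the limit commutes with $\perp$ and with complexification.
\item[(L2)] If $g\in G_\C$ and $\exp(tY)g\exp(-tY)\to g'$ for $t\to\infty$, then
$(\Ad(g)E_\C)_Y=\Ad(g')(E_\C)_Y$.
\item[(L3)] On the open and dense set of order-regular $Y$, the limit $E_Y$ is $\fa$-stable
and locally constant in $Y$. Indeed, the $\fg^c$ are then $\fm+\fa$ and the root spaces, and
(\ref{eq limit}) depends only on their order.
\item[(L4)] $\Ad(v)\fh_{z,Y}=\fh_{v\cdot z,\Ad(v)Y}$ for $v\in N_G(\fa)$, and
$\fh_{z,Y+Y'}=\fh_{z,Y}$ for $Y'\in\fa\cap\fh_z$.
\end{itemize}

\section{The compression cone}\label{S cone}

The aim of this section is to show that all adapted points have the same compression cone.
Fix an adapted point $z_0$ and put $\fh_\emptyset:=\fl_{z_0}+\ol\fn_Q$. This subalgebra is
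$A$-stable and contains $\ol\fn_P$. For $z\in Z$ let
$$
\cC_z:=\{Y\in\fa:[\fh_{z,Y}]=[\fh_\emptyset]\}.
$$

\begin{Prop}\label{Prop cone}\
\begin{enumerate}[(i)]
\item Let $z\in Z$ and $Y\in\fa$. If $\ol\fn_P\subseteq\fh_{z,Y}$, then $P\cdot z$ is open,
$\fh_{z_0,Y}=\fh_\emptyset$ and $[\fh_{z,Y}]=[\fh_\emptyset]$.
\item The class $[\fl_z+\ol\fn_Q]$, the space $\fa\cap\fh_z$ and the cone $\cC_z$ are the
same for all adapted points $z$, and $\cC_z=\{Y\in\fa:\fh_{z,Y}=\fl_z+\ol\fn_Q\}$ for these
points.
\end{enumerate}
\end{Prop}

The proof is preceded by a lemma.

\begin{Lemma}\label{Lemma graph}
Let $z$ be adapted. There is a finite set $S_z\subseteq\fa^*$, whose elements are negative
on $\fa^-$, with the following properties.
\begin{enumerate}[(i)]
\item $\fh_{z,Y}=\fl_z+\ol\fn_Q$ if and only if $\sigma(Y)<0$ for all $\sigma\in S_z$.
\item If $\sigma(Y)\leq0$ for all $\sigma\in S_z$, then $\fh_{z,Y}+\fp=\fg$ and
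$\fh_{z,Y}\cap\fp\subseteq\fl_z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\fc$ be an $A$-stable complement of $\fl_z$ in $\fq$. Its weights lie in
$\Sigma(Q)\cup\{0\}$. By Proposition \ref{Prop LST} (ii) we have
$\fh_z=\fl_z\oplus\cG(T)$, where $\cG(T)$ is the graph of a linear map
$T:\ol\fn_Q\to\fc$. Write $T=\sum_{\sigma\in S_z}T_\sigma$ with $T_\sigma\neq0$ of
$\fa$-weight $\sigma$. Each $\sigma$ is a sum of one or two roots in $\Sigma(Q)$, and
$$
\Ad\big(\exp(tY)\big)\fh_z
=\fl_z\oplus\cG\Big(\sum_{\sigma\in S_z}e^{t\sigma(Y)}T_\sigma\Big).
$$
This gives (i). In the situation of (ii) the limit is again of the form
$\fl_z\oplus\cG(T')$, so its sum with $\fq$ is $\fg$ and its intersection with $\fq$ is
$\fl_z$. As $\fq=\fp+\fl_z$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop cone}]
(i) We have $\fp+\fh_{z,Y}=\fg$. This is an open condition and $\fp$ is $A$-stable, so
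$\fp+\fh_z=\fg$. By (\ref{eq dim}) we may write $z=nma\cdot z_0$ with $n\in N_{Q,\C}$,
$m\in M_\C$ and $a\in A_\C$. Let $X\in\fh_{z_0}^\perp$ be $L$-regular. Then
$$
\Ad(n)X=X+\eta\in\fh_{z,\C}^\perp,\qquad\eta\in\fn_{Q,\C}.
$$
The leading term of $X+\eta$ lies in $(\fh_{z,Y}^\perp)_\C\subseteq\ol\fp_\C$. Hence $\eta$
only has components with negative $\ad(Y)$-eigenvalue. Thus $\Ad(\exp(tY)n)X\to X$, and
(F2) gives $\exp(tY)n\exp(-tY)\to e$. By (L2),
$$
(\fh_{z,Y})_\C=\Ad(ma)(\fh_{z_0,Y})_\C.
$$
It follows that $\fh_{z_0,Y}$ contains $\ol\fn_Q$. It also contains $\fl_{z_0}$, so it
equals $\fh_\emptyset$ by (\ref{eq dim}). Therefore
$(\fh_{z,Y})_\C=\Ad(m)\fh_{\emptyset,\C}$.

Write $m=k\exp(iU)$ with $k\in M$ and $U\in\fm$. The space $e^{i\ad U}\fh_{\emptyset,\C}$
is stable under complex conjugation, so $e^{2i\ad U}$ preserves $\fh_{\emptyset,\C}$. Since
$i\,\ad U$ is diagonalizable with real eigenvalues, $e^{i\ad U}$ is a polynomial in
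$e^{2i\ad U}$ and preserves $\fh_{\emptyset,\C}$ too. Hence
$\fh_{z,Y}=\Ad(k)\fh_\emptyset$.

(ii) Let $z$ be adapted. Lemma \ref{Lemma graph} and (i), applied with $Y\in\fa^-$, give
$[\fl_z+\ol\fn_Q]=[\fh_\emptyset]$. In particular $\fa\cap\fh_z=\fa\cap\fh_\emptyset$.
By (i) we have $\cC_z\subseteq\cC_{z_0}=\{Y:\fh_{z_0,Y}=\fh_\emptyset\}$. Now interchange
$z$ and $z_0$.
\end{proof}

We may now write $\fa_\fh:=\fa\cap\fh_z$ and $\cC:=\cC_z$ for adapted $z$. The cone $\cC$
is a non-empty open polyhedral cone with $\cC+\fa_\fh=\cC$, and Lemma \ref{Lemma graph} (ii)
applies to every $Y\in\ol\cC$.

\section{Limit subalgebras and open $P$-orbits}\label{S open}

In this section we describe the objects in (\ref{eq defs}). We identify $\fa/\fa_\fh$ with
the Euclidean space $\fa^\circ:=\fa\cap\fa_\fh^\perp$. The coroots of $\fl$ lie in
$\fa_\fh$, and $X_0\in\fa^\circ$. Hence $Z_G(\fa^\circ)=L$, and the $L$-regular elements of
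$\fa^\circ$ form the complement $\fa^\circ_\reg$ of finitely many hyperplanes.

\begin{Lemma}\label{Lemma groups}
The group $\cN$ is the normalizer of $\fa_\fh$ in $N_G(\fa)$, and it normalizes $\fl$.
The kernel of its action on $\fa^\circ$ is $N_L(\fa)=\cN_\emptyset$. Hence
$\cN/\cN_\emptyset$ is a subquotient of $W(\fg,\fa)=N_G(\fa)/MA$ that acts faithfully and
orthogonally on $\fa^\circ$.
\end{Lemma}

\begin{proof}
The group $\cN$ normalizes $\fa\cap(\fl_\nc+\fa_\fh)=\fa_\fh$. Conversely, an element of
$N_G(\fa)$ that normalizes $\fa_\fh$ also normalizes $\fa^\circ$, $\fl$ and $\fl_\nc$.
The kernel is $N_L(\fa)$ because $Z_G(\fa^\circ)=L$. As $AL_\nc$ normalizes $\fh_\emptyset$,
we have $N_L(\fa)\subseteq\cN_\emptyset$. Finally, $\cN_\emptyset$ normalizes
$\fh_\emptyset+\fm+\fa=\ol\fq$, and so it lies in $N_G(\fa)\cap\ol Q=N_L(\fa)$.
\end{proof}

Let $z\in Z$ and $v\in N_G(\fa)$. By (L4) and Proposition \ref{Prop cone} (i),
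\begin{equation}\label{eq equivalence}
\Ad(v)\ol\fn_P\subseteq\fh_{z,Y}
\iff[\fh_{z,Y}]=\Ad(v)[\fh_\emptyset]
\iff Y\in\Ad(v)\cC_{v^{-1}\cdot z}.
\end{equation}

\begin{Prop}\label{Prop chambers}
Let $z$ be adapted. Then $\cV_z=\{v\in\cN:Pv^{-1}\cdot z\text{ is open}\}$. For
$v\in\cV_z$ the point $v^{-1}\cdot z$ is adapted, and
$[\fh_{z,Y}]=\Ad(v)[\fh_\emptyset]$ if and only if $Y\in\Ad(v)\cC$.
\end{Prop}

\begin{proof}
Suppose that $[\fh_{z,Y}]=\Ad(v)[\fh_\emptyset]$. Then $Pv^{-1}\cdot z$ is open by
Proposition \ref{Prop cone} (i). Moreover
$\fa_\fh\subseteq\fa\cap\fh_{z,Y}=\Ad(v)\fa_\fh$, so that $v\in\cN$.

Conversely, let $v\in\cN$ with $Pv^{-1}\cdot z$ open. If $X\in\fh_z^\perp$ is $L$-regular,
then so is $\Ad(v^{-1})X\in\fh_{v^{-1}\cdot z}^\perp$. Hence $v^{-1}\cdot z$ is adapted and
$\cC_{v^{-1}\cdot z}=\cC$. Now apply (\ref{eq equivalence}).
\end{proof}

For $w=v\cN_\emptyset\in\cN/\cN_\emptyset$ we write $w\cC:=\Ad(v)\cC$. Let $z$ be adapted.
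The proposition has the following consequences.
\begin{itemize}
\item[(W1)] The cones $w\cC$ with $w\in\cW_z$ are pairwise disjoint. By (L3), their union
is dense in $\fa$ if and only if $z$ is admissible.
\item[(W2)] If $w=v\cN_\emptyset\in\cW_z$, then $\cW_{v^{-1}\cdot z}=w^{-1}\cW_z$.
In particular $v^{-1}\cdot z$ is admissible if $z$ is.
\end{itemize}

\section{Admissible points}\label{S admissible}

We now show that admissible points exist, by giving an explicit sufficient condition.

\begin{Defi}
An element $X\in\fa^\circ_\reg$ is \emph{generic} if $B(X,U)\neq0$ for all
$U\in\Lambda\setminus\fa_\fh$.
\end{Defi}

This excludes countably many hyperplanes, so the generic elements are dense in $\fa^\circ$.
A rational subspace that is orthogonal to a generic element is contained in $\fa_\fh$.

\begin{Thm}\label{Thm generic}
An adapted point $z$ is admissible if $\fh_z^\perp$ contains a generic element.
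Consequently, the admissible points are dense in the set of adapted points, and every open
$P$-orbit contains one.
\end{Thm}

We prepare the proof with two lemmas.

\begin{Lemma}\label{Lemma zero weight}
Let $z$ be adapted and let $X\in\fh_z^\perp$ be generic. Then $\fh_{z,Y}\cap\fl=\fl_z$ for
every order-regular $Y$.
\end{Lemma}

\begin{proof}
Put $\fs:=\fh_{z,Y}$. By (L1) we have $X\in\fs^\perp$. By (L3) and (L4), we can perturb $Y$
and then add an element of $\fa_\fh$ without changing $\fs$. So we may replace $Y$ by an
element of $\fa^\circ_\reg$. The eigenspaces of $\ad(Y)$ with eigenvalue $\leq0$ then span
the Lie algebra of a parabolic subgroup $Q'=LN'$. Let $\pi:Q'\to L$ be the projection and
let $R$ be the identity component of $H_z\cap Q'$. Put
$$
R_L:=R\cap L,\qquad R_N:=R\cap N',\qquad D:=\pi(R)/R_L.
$$
The group $\pi(R)$ is the identity component of an algebraic subgroup of $L$, and in
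particular it is closed. Its Lie algebra is $\fs\cap\fl$ by (\ref{eq limit}), and that of
$R_L$ is $\fl_z$. We must therefore show that the connected manifold $D$ is a point.

\emph{Step 1: $D$ is compact.}
We apply (F3) to $\fs\cap\fl$. The space $\fs\cap\fa$ is rational and orthogonal to $X$, so
it is contained in $\fa_\fh$. Hence $\fs\cap\fl=(\fs\cap\fm)+\fl_z$. The compact group
$\pi(R)\cap M$ thus has an open orbit in $D$, and so it is transitive.

\emph{Step 2: the orbit $\Ad(R)X$ is open in the affine space
$E:=\fh_z^\perp\cap(X+\fn')$.}
Clearly $R$ preserves $E$. We have
$$
[\fh_z,X]=\fh_z^\perp\cap\fl^\perp.
$$
Indeed, the left side is contained in the right side, and by (\ref{eq dim}) both have
dimension $\dim\fn_Q$. So every $\eta\in\fh_z^\perp\cap\fn'$ is of the form $[U,X]$ with
$U\in\fh_z$. Since $\ad(X)$ is injective on $\theta(\fn')$, this $U$ lies in $\fq'$.
Therefore $[\fr,X]=\fh_z^\perp\cap\fn'$, which is the tangent space of $E$.

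\emph{Step 3: conclusion.}
By Step 1 there is a compact set $K\subseteq R$ with $R=KR_NR_L$. The group $R_L$ fixes $X$,
and $\Ad(R_N)X$ is closed by (F2). Hence $\Ad(R)X$ is closed, and by Step 2 it is all of
$E$. The stabilizer of $X$ in $R$ is $R_L$, so we obtain a fiber bundle
$$
E\simeq R/R_L\longrightarrow D
$$
with fiber $R_N$. This fiber is the unipotent algebraic group $H_z\cap N'$ and is
contractible, as is $E$. So the compact manifold $D$ has the homology of a point. Its top
homology with $\mathbb{Z}/2$-coefficients is non-zero, and hence $\dim D=0$.
\end{proof}

\begin{Lemma}\label{Lemma isotropic}
Let $\fs$ be a subalgebra orthogonal to $X\in\fa$, and let $\alpha$ be a root with
$\alpha(X)\neq0$. Then one of the spaces $\fs_{\pm\alpha}:=\fs\cap\fg_{\pm\alpha}$ is zero.
\end{Lemma}

\begin{proof}
Let $U\in\fs_\alpha$ and $U'\in\fs_{-\alpha}$, and put $J:=[U,U']\in\fm+\fa$. For $Y\in\fa$
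we have $B(Y,J)=\alpha(Y)B(U,U')$. Taking $Y=X$ shows that
$B(\fs_\alpha,\fs_{-\alpha})=\{0\}$. It follows that $J$ is orthogonal to $\fa$, so that
$J\in\fm$. As $[U',J]\in\fs_{-\alpha}$, it also follows that
$$
B(J,J)=B(U,[U',J])=0.
$$
The form $B$ is definite on $\fm$, and so $[U,U']=0$. Since $U'$ has $\alpha^\vee$-weight
$-2$, (F1) shows that $U=0$ or $U'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm generic}]
Let $X\in\fh_z^\perp$ be generic and let $Y$ be order-regular. The subalgebra
$\fs:=\fh_{z,Y}$ is $\fa$-stable and orthogonal to $X$. By Lemma \ref{Lemma zero weight} and
(\ref{eq dim}),
$$
\sum_{\alpha\in\Sigma(Q)}\big(\dim\fs_\alpha+\dim\fs_{-\alpha}\big)
=\dim\fs-\dim\fl_z=\sum_{\alpha\in\Sigma(Q)}\dim\fg_\alpha.
$$
By Lemma \ref{Lemma isotropic}, for each $\alpha\in\Sigma(Q)$ one of $\fs_{\pm\alpha}$ is
zero. The equality forces the other to be the full root space. The root spaces of $\fl$ all
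lie in $\fs$. Thus $\fs+\fm+\fa$ is the sum of $\fm+\fa$ and the root spaces contained in
$\fs$. It is a subalgebra, and it contains $\fg_\alpha$ or $\fg_{-\alpha}$ for every
$\alpha\in\Sigma$. Such a subalgebra is parabolic, so it contains $\Ad(v)\ol\fp$ for some
$v\in N_G(\fa)$. Then $\Ad(v)\ol\fn_P\subseteq\fs$. By (\ref{eq equivalence}) and
Proposition \ref{Prop chambers} we have $[\fs]=\Ad(v)[\fh_\emptyset]$ and $v\in\cN$.
Hence $z$ is admissible.

The remaining assertions follow from Proposition \ref{Prop LST} (i) and (iii), because the
generic elements are dense in $\fa^\circ_\reg$.
\end{proof}

\section{The little Weyl group}\label{S Weyl}

In this section we prove Theorem \ref{Thm main}. The reflections come from the following
lemma.

\begin{Lemma}\label{Lemma fixed}
Let $z$ be adapted, $v\in\cV_z$ and $Y\in\ol\cC\cap\Ad(v)\ol\cC$. Then
$\Ad(v^{-1})Y-Y\in\fa_\fh$.
\end{Lemma}

\begin{proof}
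Put $\fs:=\fh_{z,Y}$. Lemma \ref{Lemma graph} (ii), applied to the adapted points $z$ and
$v^{-1}\cdot z$, gives
$$
\fp+\fs=\fg=\fp+\Ad(v^{-1})\fs,\qquad\fp\cap\fs\subseteq\fl_z.
$$
Let $S\subseteq G_\C$ be the stabilizer of the affine subspace $Y+\fs_\C$ of $\fg_\C$. This
is an algebraic subgroup. Its Lie algebra contains $\fs_\C$, since
$[\fs,Y+\fs]\subseteq\fs$ by (L1). The double cosets $P_\C S$ and $P_\C v^{-1}S$ are
therefore Zariski open in the irreducible variety $G_\C$, and so they coincide. Choose
$p\in P_\C$ with $pv^{-1}\in S$. Then
$$
\Ad(p)\Ad(v^{-1})Y-Y\in\fp_\C\cap\fs_\C\subseteq\fl_{z,\C}.
$$
This element lies in $\Ad(v^{-1})Y-Y+\fn_{P,\C}$. As $\fl_z$ is $\fa$-stable, its component
$\Ad(v^{-1})Y-Y$ of weight zero lies in $\fl_z\cap\fa=\fa_\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
Admissible points exist in every open $P$-orbit by Theorem \ref{Thm generic}. Let $z$ be any
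admissible point. We write $C:=p_\fh(\cC)$, and by Lemma \ref{Lemma groups} we regard
$\cN/\cN_\emptyset$ as a finite group of orthogonal transformations of $\fa/\fa_\fh$.

Let $\cF$ be a wall of $\ol C$, and let $s_\cF$ be the orthogonal reflection in its span.
By (W1) the cones $w\ol C$ with $w\in\cW_z$ cover $\fa/\fa_\fh$, so those with $w\neq1$
cover $\cF$. For one of these $w$, the set $\cF\cap w\ol C$ has the same span as $\cF$.
By Lemma \ref{Lemma fixed} this $w$ fixes that hyperplane pointwise. Hence
$s_\cF=w\in\cW_z$.

This holds for every admissible point. By (W2) we therefore have $s_\cF\in w^{-1}\cW_z$ for
all $w\in\cW_z$, that is, $\cW_zs_\cF\subseteq\cW_z$. As $1\in\cW_z$, it follows that
$\cW_z$ contains the group $\Gamma$ generated by all $s_\cF$.

Conversely, let $w\in\cW_z$. Take $Y\in wC$ and $Y_0\in C$, and choose $\gamma\in\Gamma$ so
that the distance from $\gamma Y$ to $Y_0$ is minimal. Then $\gamma Y\in\ol C$. Otherwise
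the span of some wall $\cF$ would separate $\gamma Y$ from $Y_0$, and $s_\cF\gamma Y$ would
be closer to $Y_0$. So the open cone $wC$ meets $\gamma^{-1}\ol C$, and hence it meets
$\gamma^{-1}C$. By (W1) we get $w=\gamma^{-1}$.

Thus $\cW_z=\Gamma$. In particular $\cW=\cW_z$ does not depend on $z$, is a subgroup of
$\cN/\cN_\emptyset$, and acts faithfully on $\fa/\fa_\fh$ as the group generated by the
reflections in the walls of $\ol C$. Every $\cW$-orbit meets $\ol C$, and by
Lemma \ref{Lemma fixed} it does so in exactly one point. This proves (i) and (iii).

Since $\fa_\fh$ is rational, $p_\fh(\Lambda)$ is a lattice in $\fa/\fa_\fh$. It is preserved
by $\cW$, so all elements of $\cW$ have integral trace. A product of two distinct
reflections is a rotation of a plane through some angle $\phi$, and then
$2\cos\phi\in\mathbb{Z}$. Its order is therefore $2$, $3$, $4$ or $6$. This completes the
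proof of (ii).

It remains to compare $\cW$ with the group of Knop and Kr\"otz. They show that $\ol C$ is
the closed cone spanned by the valuation cone of $Z$ \cite[Corollary 12.5]{KK}, and that
their little Weyl group is the group of transformations of $\fa/\fa_\fh$ generated by the
reflections in the walls of the valuation cone \cite[Theorem 9.5, Corollary 9.6]{KK}.
(We use the numbering quoted in \cite{KS}.) By (iii) this group is $\cW$.
\end{proof}

\begin{Rem}
Let $z$ be adapted. By Proposition \ref{Prop chambers} we have $\cW_z\subseteq\cW_{z'}$ for
all adapted $z'$ near $z$, and by Theorem \ref{Thm generic} some of these $z'$ are
admissible. Hence $\cW_z\subseteq\cW$. By (W1), equality holds if and only if $z$ is
admissible. The admissible points therefore form an open and dense subset of the set of
adapted points.
\end{Rem}

\section{Reduction to quasi-affine spaces}\label{S reduction}

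Finally we extend Theorem \ref{Thm main} to spaces $Z$ that need not be quasi-affine, by the
usual passage to a cone. By Chevalley's theorem, $Z$ is the orbit of a line $\R u$ in the
projective space of a real algebraic representation $V$. Let $G':=G\times\R^\times$, where
$\R^\times$ acts on $V$ by scalars. Then $Z':=G'\cdot u$ is a quasi-affine real spherical
space. We mark the objects attached to it by a prime. As in \cite{KS}, the adapted points of
$Z$ are defined to be the images of those of $Z'$, the group $Q$ is defined by
$Q'=Q\times\R^\times$, and all other definitions are those of the introduction.

Let $z'\in Z'$ lie over $z\in Z$, and let $\fs'$ be the limit of $\fh_{z'}\subseteq\fg\times\R$
in a direction $(Y,y)\in\fa\times\R$. For $(U,c)\in\fh_{z'}$ the number $-c$ is an
eigenvalue of $U$ on $V$. This is a closed condition, so it also holds for $(U,c)\in\fs'$.
In particular $c=0$ whenever $U$ acts nilpotently. It follows that $\fs'$ projects
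isomorphically onto $\fh_{z,Y}$, and that for $v\in N_G(\fa)$ it contains $\Ad(v)\ol\fn_P$
if and only if $\fh_{z,Y}$ does. Hence $\fh'_\emptyset$ projects onto $\fh_\emptyset$, the
space $\fa'_\fh$ projects onto $\fa_\fh$ by (F3), and (\ref{eq equivalence}) for $Z'$ gives
$$
[\fh_{z,Y}]=\Ad(v)[\fh_\emptyset]\iff[\fs']=\Ad(v)[\fh'_\emptyset].
$$
Therefore $\cC'=\cC\times\R$ and $\cN'_\emptyset=\cN_\emptyset\times\R^\times$. The group
$\cN$ normalizes $\fl$, so it contains $\cN_\emptyset=N_L(\fa)$ as a normal subgroup, and
$\cN'\subseteq\cN\times\R^\times$. For adapted $z'$ we obtain $\cW_z=\cW_{z'}$, and $z$ is
admissible if and only if $z'$ is.

The space $\fa/\fa_\fh$ is the quotient of $\fa'/\fa'_\fh$ by the image of the central line
$\{0\}\times\R$. The finite group $\cW'$ fixes this line pointwise, and $\cC'$ is stable
under translation by it. So the faithful action, the reflections and the fundamental domain
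all descend to $\fa/\fa_\fh$. The results quoted from \cite{KK} do not require $Z$ to be
quasi-affine. Hence Theorem \ref{Thm main} holds for $Z$.

\end{document}
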